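\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,bm,enumitem,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\sF{\mathscr{F}}
\def\sS{\mathscr{S}}
\def\bS{\mathbb{S}}
\def\bG{\mathbf{G}}
\def\kk{{\bm{k}}}
\def\1{{\mathds{1}}}
\def\mtr{\mathbf{t}}
\def\bd{\partial}
\def\ot{\otimes}
\def\act{\triangleright}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
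\def\cut{\mathrm{cut}}
\def\End{\mathrm{End}}
\def\RT{\mathrm{RT}}
\def\Vect{\mathbf{Vect}}
\def\Boc{\mathbf{Bord}^{\mathrm{nc}}_{\mathrm{oc}}(\cC)}
\def\Bbig{\mathbf{Bord}(\cC,\cZ)}
\def\Bcl{\mathbf{Cob}(\cZ)}
\def\Bnc{\mathbf{Cob}^{\mathrm{nc}}}

\title{Non-semisimple open-closed 3d TFT and the Drinfeld centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every spherical finite tensor category $\cC$ we construct an open-closed three-dimensional topological field theory whose state spaces are the admissible skein modules of $\cC$, and whose bordisms may contain ribbon graphs coloured by the Drinfeld centre $\cZ(\cC)$.

We prove that its closed sector is isomorphic to the TFT which De~Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel associate to $\cZ(\cC)$. This non-semisimple form of the equivalence between Turaev-Viro and Reshetikhin-Turaev theories was known for closed three-manifolds and for modular functors.

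The open-closed TFT of Runkel and Wang is a quotient of ours. Contrary to expectation, the quotient is proper whenever $\cC$ is not semisimple. If $\cC$ is also braided, it is proper on every closed surface of positive genus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A spherical fusion category $\cC$ of non-zero dimension gives rise to two three-dimensional topological field theories (TFTs): the state sum of \cite{TV92,BW96}, and the Reshetikhin-Turaev theory of the Drinfeld centre $\cZ=\cZ(\cC)$. They are isomorphic \cite{TV17,Bal10}, a result often abbreviated to ``RT=TV''.

Both theories have counterparts when $\cC$ is a spherical finite tensor category. On one side is the non-compact TFT $\sS$ of \cite{CGPV23}, which extends the invariant $\mathcal K_\cC$ of \cite{CGPT20} and has admissible skein modules as state spaces. On the other side is the TFT of \cite{DGGPR22} for the modular category $\cZ$, which we denote by $\RT_\cZ$. Two parts of RT=TV are known in this setting. M\"uller, Schweigert, Woike and Yang \cite{MSWY23} identified the string-net modular functor of $\cC$ with the Lyubashenko modular functor of $\cZ$. Bridges, Cui and Geer \cite{BCG26} recently showed that the invariants of closed 3-manifolds agree, after Reina \cite{Rei25} had done so for Hopf algebras. The first result concerns surfaces and their diffeomorphisms, and the second concerns closed 3-manifolds. Neither compares the linear maps assigned to general bordisms.

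Runkel and Wang \cite{RW26} introduced a third theory. They define an invariant $\tau_\cC$ of 3-manifolds with a $\cC$-coloured graph on the boundary, and their main theorem says that the universal construction \cite{BHMV95} turns $\tau_\cC$ into an open-closed TFT $\cV:\Boc\to\Vect_\kk$. Its state spaces are described by a surjection
\[
E(\Sigma,L):\cS(\Sigma,L)\longrightarrow\cV(\Sigma,L)
\]
from the admissible skein module, whose kernel is left undetermined. They expect $E$ to be an isomorphism on closed surfaces, and $\cV$ to agree there with both $\sS$ and $\RT_\cZ$ \cite[Sec.\,1 and Rem.\,5.12]{RW26}.

\medskip

In this paper we extend $\tau_\cC$ to a TFT without passing to a quotient, and we use the extension to compare the three theories. It is defined on a category $\Bbig\supset\Boc$ of open-closed bordisms which may also contain a $\cZ$-coloured ribbon graph in the bulk.

\begin{thm}[Theorem \ref{thm:W}]
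The invariant $\tau_\cC$ extends to a symmetric monoidal functor $\cW:\Bbig\to\Vect_\kk$ which assigns to every marked surface its admissible skein module. On closed surfaces and undecorated bordisms without free boundary, $\cW$ is equal to $\sS$.
\end{thm}

To evaluate a bordism on a skein, we join the skein to the graph on the free boundary and transfer the result to a Heegaard surface. There we add one system of attaching circles as red loops, lay the bulk graph on top, and cut along the other system. The operations on skeins come from \cite{CGPT20,CGPV23}. For closed 3-manifolds, $\cZ$-coloured graphs on Heegaard diagrams are used in \cite{BCG26}.

The second result is RT=TV for the entire TFT, including line operators. It needs no assumption on $\cC$ beyond sphericality, and none on the characteristic.

\begin{thm}[Theorem \ref{thm:RT}]
On closed marked surfaces and bordisms without free boundary there is a monoidal natural isomorphism $\cW\cong\RT_{\cZ}$. In particular, $\sS\cong\RT_\cZ$ as non-compact TFTs.
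\end{thm}

As in the semisimple proofs, we establish a surgery formula and then compare dimensions. Two further ingredients are needed here. A projective line in the bulk can be made to end on a small free boundary sphere (Lemma \ref{lem:hole}), and every state space has a presentation by state spaces with projective marked points (Lemma \ref{lem:coeq}).

Finally, $E$ is a morphism of TFTs $\cW\to\cV$. It turns out that the expectations of \cite{RW26}, which hold for $\cW$, fail for $\cV$.

\begin{thm}[Theorem \ref{thm:E}]
The map $E$ is an isomorphism on all surfaces without closed components if and only if $\cC$ is semisimple. In characteristic zero, $E$ is an isomorphism of TFTs if and only if $\cC$ is semisimple. If $\cC$ is braided and not semisimple, then
\[
\dim\cV(\Sigma)<\dim\sS(\Sigma)=\dim\RT_\cZ(\Sigma)
\]
for every closed connected surface $\Sigma$ of positive genus.
\end{thm}

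The last statement applies, for example, to small quantum $\mathfrak{sl}_2$ at odd roots of unity. For closed surfaces we do not decide when $E$ is injective in two cases: if $\cC$ is neither semisimple nor braided, and if $\cC$ is semisimple of dimension zero.

\medskip

Section \ref{sec:alg} collects the algebraic input, and Section \ref{sec:skein} treats three operations on skein modules. We construct $\cW$ in Section \ref{sec:W}, compare it to $\RT_\cZ$ in Section \ref{sec:RT}, and compare it to $\cV$ in Section \ref{sec:E}.

\medskip

\noindent\textbf{Conventions.}
The field $\kk$ is algebraically closed. A finite tensor category is called spherical if it is pivotal and unimodular and its projective ideal has a non-zero two-sided modified trace. We fix such a category $\cC$ and take it to be strictly pivotal. Manifolds are compact and oriented. The free boundary of a bordism is oriented like its incoming boundary, so that the free boundary of the collar $\Sigma\times[0,1]:\emptyset\to\Sigma$ is a copy of $\Sigma$.

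\section{Algebraic input}\label{sec:alg}

Apart from Lemma \ref{lem:alg}, this section recalls known facts. See \cite[Sec.\,1 and 4]{CGPV23} and the review in \cite[Sec.\,2 and 3.1]{RW26}.

\subsection{Modified traces and dual pairs}

Fix a non-zero modified trace $\mtr$. Let $P$ be the projective cover of $\1$, and fix $\pi:P\to\1$ and $\iota:\1\to P$ with $\mtr_P(\iota\pi)=1$. The category $\cC$ is semisimple if and only if $\pi\iota\neq0$. If it is not, every composite $\1\to Q\to\1$ through a projective object vanishes, and so $\dim Q=0$.

A $\cC$-coloured graph on $\bS^2$ with a projective edge has an invariant $\sF'$, obtained by cutting that edge and applying $\mtr$. We write $I$ for the graph with one edge $P$ and two vertices $\iota$ and $\pi$. Thus $\sF'(I)=1$.

For $Q$ projective and $X$ arbitrary there are bases $a_i\in\cC(X,Q)$ and $b_i\in\cC(Q,X)$ with $\mtr_Q(a_ib_j)=\delta_{ij}$. We call $\sum_ia_i\ot b_i$ a \emph{dual pair}. The number $\mtr_Q(ab)$ is the value of $\sF'$ on a graph with two vertices. Hence being a dual pair is a property of two vertices with matching legs, and does not depend on how the legs are divided into inputs and outputs. For $X=\1$ we denote the dual pair by $\Omega_Q$. It is natural: if $f:Q\to Q'$ is a morphism of projectives and $\Omega_{Q'}=\sum_ja_j'\ot b_j'$, then
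\begin{equation}\label{eq:nat}
\sum_i fa_i\ot b_i=\sum_j a'_j\ot b'_jf\ .
\end{equation}

\subsection{The Drinfeld centre and chromatic maps}

The half-braiding of $Y\in\cZ$ is written $\sigma^Y_V:Y\ot V\to V\ot Y$ and drawn with $Y$ on top. With the pivotal structure inherited from $\cC$, the centre is a modular tensor category \cite{Shi23}. The forgetful functor, which we omit from the notation, and its left adjoint $J$ preserve projective objects. The object underlying $J(X)$ is
\[
Z(X)=\int^{V}V^*\ot X\ot V\ ,\qquad j_{X,V}:V^*\ot X\ot V\to Z(X)\ .
\]
It suffices to take this coend over projective $V$. The unit of the adjunction is $\eta_X=j_{X,\1}$. The counit $r_Y:Z(Y)\to Y$ satisfies $r_Y\,j_{Y,V}=(\ev_V\ot\id_Y)(\id_{V^*}\ot\sigma^Y_V)$.

The cointegral of the monad $Z$ is a non-zero morphism $\lambda:\1\to J(\1)$ in $\cZ$, normalised by $\mtr$. By \cite[Thm.\,4.2]{CGPV23}, in the form \cite[Thm.\,2.6]{RW26}, for each projective $Q$ and projective generator $G$ there is $c\in\End(Q\ot G)$ such that
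\begin{align}
(\id_Q\ot j_{\1,G^*})(c\ot\id_{G^*})(\id_Q\ot\coev_G)&=\id_Q\ot\lambda\ ,\label{eq:coint}\\
\sum_i(\id_Q\ot b_i)\,c\,(\id_Q\ot a_i)&=\id_{Q\ot X}\ .\label{eq:chrom}
\end{align}
Here $X\in\cC$ is arbitrary and $a_i:X\to G$, $b_i:G\to X$ form a dual pair. We call such a $c$ a \emph{chromatic map}.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item For $Y\in\cZ$ and $f\in\cC(\1,Y)$, the morphism $\bar f:=r_Y Z(f)\lambda$ lies in $\cZ(\1,Y)$. If $Y$ is projective in $\cZ$, every element of $\cZ(\1,Y)$ is of this form.
\item For $Q\in\cC$ projective there is $\rho\in\cC(Z(Q),Q)$ such that for all projective $V$, with $\Omega_V=\sum_ia_i\ot b_i$,
\[
(\id_V\ot\rho)\,\sigma_V^{J(Q)}\,(\eta_Q\ot\id_V)=\sum_i(a_i\ot\id_Q)(\id_Q\ot b_i)\ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f\mapsto r_YZ(f)$ is the adjunction isomorphism onto $\cZ(J(\1),Y)$. Since $\lambda$ is a monomorphism and projective objects are injective, the second claim follows.

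(2) For any $\rho$, the left hand side corresponds under duality to $\rho\, j_{Q,V}$. The right hand side is natural in $V$ by \eqref{eq:nat}, so the universal property of the coend provides $\rho$.
\end{proof}

For $Y=\1$, the map $f\mapsto\bar f$ is multiplication by the scalar $r_\1\lambda$. If $\cC$ is semisimple, this scalar is a non-zero multiple of the global dimension $\mathrm{Dim}(\cC)$ \cite[Rem.\,2.8]{RW26}.

\section{Operations on admissible skein modules}\label{sec:skein}

\subsection{Marked surfaces}

\begin{definition}
A \emph{marked surface} is a surface $\Sigma$ with finitely many signed marked points. Points on $\bd\Sigma$ are labelled by objects of $\cC$. Interior points carry a tangent direction and are labelled by objects of $\cZ$.

A \emph{graph} on $\Sigma$ is an embedded $\cC$-coloured graph with exactly one edge ending at each marked point, matching its label, sign and direction. It is \emph{admissible} if each component of $\Sigma$ contains a projective edge.
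\end{definition}

We consider two kinds of local relations. The first are the skein relations of $\cC$, in discs without marked points. The second moves an edge across an interior marked point labelled $Y$. This creates a crossing with the edge that ends there, and the crossing is read as a vertex labelled $\sigma^Y$. A relation is \emph{admissible} if each component of $\Sigma$ contains a piece of a projective edge outside the disc in which the relation takes place.

The \emph{admissible skein module} $\cS(\Sigma)$ is the span of admissible graphs modulo isotopy and admissible relations. It takes disjoint unions to tensor products. Without interior points it is the module $\cS_{\mathrm{adm}}(\Sigma,L)$ of \cite{CGPV23,RW26}. We usually suppress the marked points from the notation, and we regard parallel edges as one edge labelled by the tensor product.

Any relation can be isotoped into an arbitrarily small disc. Moving an edge or a vertex of an admissible graph through a crossing is always admissible, because all strands involved continue outside a small disc.

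\subsection{Red circles}

Let $S$ be a connected marked surface, $x$ an admissible graph, and $\beta$ a finite family of disjoint circles in the interior of $S$ which avoid the marked points. A \emph{lead} is an embedded arc which starts on $\beta$, otherwise avoids $\beta$, the marked points and the vertices, is transverse to the edges, and ends just after crossing a projective edge. Leads exist if $\beta\ne\emptyset$.

\begin{lemma}\label{lem:leads}
Any two leads are joined by a sequence of leads in which consecutive terms are disjoint.
\end{lemma}

\begin{proof}
Let $\ell,\ell'$ be transverse leads, and let $z$ be the first point of $\ell$ on $\ell'$. Follow $\ell$ up to $z$ and then $\ell'$ to its end. A suitable push-off of this arc is a lead which is disjoint from $\ell'$ and meets $\ell$ in fewer points than $\ell'$ does. Now use induction.
\end{proof}

Suppose that $x$ is disjoint from $\beta$, and call the circles of $\beta$ \emph{red}. To \emph{convert} $\omega\in\beta$ along a lead $\ell$ starting on it, orient $\omega$ so that $\ell$ is on its left and colour it by a projective generator $G$. Near $\ell$ the graph is now $\id_{Q\ot G}$ with $Q$ projective. Replace this by a chromatic map. Converting all circles in turn gives a class
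\[
[x\cup\beta]\in\cS(S)\ .
\]
On a disconnected surface we do this in each component.

The next proposition adapts \cite[Lem.\,2.6 and 2.8]{CGPV23} and their method of proof. We give the argument since we need marked surfaces, and separating circles with projective edges on one side only.

\begin{prop}\label{prop:red}
\begin{enumerate}
\item The class $[x\cup\beta]$ is independent of all choices. It is invariant under isotopies and admissible relations applied to $x$ away from $\beta$.
\item It is invariant under sliding an edge of $x$ over a red circle.
\item It is invariant under sliding one red circle over another.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a computation in a thin annulus $A$ around a red circle $\omega$. Divide $\omega$ by points $p,q$ into arcs $\omega_1,\omega_2$. Let $x_1,x_2$ be graphs which agree outside $A$, such that in $x_k$ an edge $e$ enters $A$ at $p$, runs alongside $\omega_k$, and leaves at $q$. Let $\ell_1,\ell_2$ be disjoint leads, where $\ell_k$ starts on $\omega_k$, leaves $A$ for good, and outside $A$ crosses edges with projective tensor product $Q_k$. Choose chromatic maps $c_k\in\End(Q_k\ot G_k)$.

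Convert $\omega$ in $x_1$ along $\ell_2$. Two parallel edges $G_2$ and $e$ now run along $\omega_1$. Take them together as $X$ in \eqref{eq:chrom} and insert $c_1$ at $\ell_1$. Move the two new vertices to $p$ and $q$. In the result, $\omega_k$ is coloured by $G_k$ and passes through $c_k$ for $k=1,2$, and at $p$ and $q$ there is a dual pair of trivalent vertices joined to the two ends of $e$. This description is symmetric in the indices. Hence
\begin{equation}\label{eq:exchange}
x_1\text{ converted along }\ell_2\ =\ x_2\text{ converted along }\ell_1\ ,
\end{equation}
by admissible relations which avoid the other red circles.

(1) We use induction on the number of red circles. By the induction hypothesis the class depends only on the first conversion. By Lemma \ref{lem:leads} it is enough to compare first conversions along disjoint leads. If the leads start on different circles, perform the other conversion second, which gives the same graph. If they start on the same circle, use \eqref{eq:exchange} with $e$ coloured by $\1$. For invariance under a relation, choose all leads outside its disc.

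(2) Convert other red circles, working outside $A$, until there is a lead starting on $\omega$. Take two parallel copies of it and reroute one along $\bd A$, to obtain $\ell_1$ and $\ell_2$. Then apply \eqref{eq:exchange}.

(3) Let $\gamma_1,\gamma_2,\gamma_3$ bound an empty pair of pants. We must show that it does not matter which two of them are red. After converting other circles, we may assume that there is a lead from $\gamma_1$ which avoids the pair of pants. Converting $\gamma_1$ and using (2), we can slide it over $\gamma_2$ or over $\gamma_3$, whichever is red. So both $\{\gamma_1,\gamma_2\}$ and $\{\gamma_1,\gamma_3\}$ give the same class as $\{\gamma_2,\gamma_3\}$.
\end{proof}

\subsection{Cutting}

Let $\gamma$ be a circle in the interior of a marked surface $S$, away from the marked points. Let $S_\gamma$ be the result of cutting along $\gamma$ and attaching two discs. Suppose that an admissible graph $x$ is transverse to $\gamma$ and that a projective edge crosses $\gamma$. As in \cite{CGPT20,CGPV23}, define $\cut_\gamma(x)$ by joining the cut edges to a dual pair of vertices, one in each disc.

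\begin{lemma}\label{lem:cut}
This defines a linear map $\cut_\gamma:\cS(S)\to\cS(S_\gamma)$. Cuts along disjoint circles commute. If $\gamma$ is disjoint from $\beta$ and is crossed by a projective edge of $x$, then $\cut_\gamma[x\cup\beta]=[\cut_\gamma(x)\cup\beta]$.
\end{lemma}

\begin{proof}
As long as some projective edge crosses $\gamma$ elsewhere, moving a vertex or an edge across $\gamma$ does not change the class of the result, by \eqref{eq:nat}. For a general admissible graph, choose a lead starting on $\gamma$, push the edges it meets along it and across $\gamma$, and then cut. Two disjoint leads give the same class as pushing along both. By Lemma \ref{lem:leads}, the class is independent of the lead. An elementary isotopy, or a relation in a small disc away from $\gamma$, preserves it, because the lead can be chosen to avoid the move.

To see that two cuts commute, use a graph with projective edges across both circles. For the last claim, note that there are projective edges on both sides of $\gamma$, so that $\beta$ can be converted along leads which avoid $\gamma$.
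\end{proof}

For a family $\alpha$ of disjoint circles we write $S_\alpha$ and $\cut_\alpha$ for the iterated operations.

\subsection{Stacking}

Let $T$ be a $\cZ$-coloured ribbon graph in $S\times[0,1]$. Its ends at heights $0$ and $1$ define two markings $S^0,S^1$ of $S$ with the same boundary points. Given a graph $x$ on $S^0$, draw a generic diagram of $T$ on top of $x$, and read each crossing as the half-braiding of the upper strand. This gives a graph $T\act x$ on $S^1$.

\begin{lemma}\label{lem:stack}
This defines a linear map $\cS(S^0)\to\cS(S^1)$ which is compatible with composition, and invariant under isotopies of $T$ and under skein relations of $\cZ$ in balls. If the diagram of $T$ avoids $\gamma$, the map commutes with $\cut_\gamma$. If it avoids $\beta$, then $T\act[x\cup\beta]=[(T\act x)\cup\beta]$.
\end{lemma}

\begin{proof}
Vertices of $x$ pass under $T$ by naturality of half-braidings. Coupons of $T$ pass over $x$ because they are morphisms in $\cZ$. The framed Reidemeister moves hold because $\cZ$ is ribbon. Passing an edge under an upper end of $T$ is a relation of $\cS(S^1)$, and the two sides of the corresponding relation at a lower end give isotopic graphs. A skein relation in $x$ or in $T$ can be moved into a small disc away from the rest of the diagram, where it is an admissible relation.

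The claim about $\cut_\gamma$ is clear if a projective edge of $x$ crosses $\gamma$, which we can arrange. For the last claim, before each conversion isotope the graph along the lead until the lead is so short that it misses the diagram of $T$. The conversion then commutes with stacking.
\end{proof}

\section{Open-closed TFT via Heegaard diagrams}\label{sec:W}

\subsection{Bordisms with bulk graphs}

A bordism $M:\Sigma\to\Sigma'$ is a 3-manifold with corners whose boundary consists of the gluing boundary $-\Sigma\sqcup\Sigma'$ and the free boundary $\bd^{\mathrm{fr}}M$, see \cite[Sec.\,5.1]{RW26}.

\begin{definition}
A bordism of marked surfaces is a triple $(M,\Gamma,T)$. Here $T\subset M$ is a $\cZ$-coloured ribbon graph which ends at the interior marked points of $\Sigma$ and $\Sigma'$, and possibly at interior points of $\bd^{\mathrm{fr}}M$. These last points and the boundary marked points of $\Sigma$ and $\Sigma'$ make $\bd^{\mathrm{fr}}M$ a marked surface, and $\Gamma$ is a graph on it.

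The bordism is \emph{strongly admissible} if each component meets $\Sigma$ or contains a projective edge of $\Gamma$. It is \emph{admissible} if each component satisfies one of these conditions or contains an edge of $T$ which is projective in $\cZ$. Marked surfaces and diffeomorphism classes of admissible bordisms form the symmetric monoidal category $\Bbig$.
\end{definition}

Requiring $T=\emptyset$ gives the category $\Boc$ of \cite{RW26}. Requiring $\bd^{\mathrm{fr}}M=\emptyset$ gives a subcategory $\Bcl$, whose objects are closed. Their intersection is the category $\Bnc$ on which $\sS$ is defined.

\begin{thm}\label{thm:W}
There is a symmetric monoidal functor $\cW:\Bbig\to\Vect_\kk$ with $\cW(\Sigma)=\cS(\Sigma)$ and the following properties.
\begin{enumerate}
\item The collar $\Sigma\times[0,1]:\emptyset\to\Sigma$, with an admissible graph $x$ on its free boundary and vertical bulk lines, is sent to $[x]$.
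\item $\cW(M,\Gamma,\emptyset)=\tau_\cC(M,\Gamma)$ for bordisms $\emptyset\to\emptyset$.
\item The restriction of $\cW$ to $\Bnc$ is $\sS$.
\item $\cW$ respects the skein relations of $\cZ$ in any ball, provided that admissibility holds outside the ball.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:W-pf}.

\subsection{Heegaard diagrams}

Let $M$ be a connected 3-manifold with a ribbon graph $T$. Suppose that $\bd M=-F\cup F'$ is divided into two marked surfaces which meet along their common boundary. Assume first that both are non-empty.

A \emph{Heegaard diagram} of $M$ consists of a connected surface $S$, two families $\alpha,\beta$ of disjoint circles, and an identification of $M$ with the result of attaching 2-handles to $S\times[0,1]$ along $\beta\times\{0\}$ and $\alpha\times\{1\}$. Here $\bd S\times[0,1]$ is collapsed to $\bd S$, and $F=S_\beta$, $F'=S_\alpha$. The circles may be separating or contractible. Equivalently, a diagram is a handle decomposition of $M$ relative to $F$ with 1-handles followed by 2-handles. We use the Reidemeister-Singer theorem in the form given by Cerf theory: Heegaard diagrams exist, and any two are related by isotopies, handle slides within $\alpha$ or within $\beta$, and stabilisations and their inverses. See \cite[Sec.\,4]{GK15}, and also \cite{Lau14}.

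Let $x$ be a graph on $F$ with at least one projective edge. We do not require one in each component. Isotope $x$ into $S\setminus\beta$ and $T$ into $S\times[0,1]$, and put
\begin{equation}\label{eq:Phi}
\Phi_M(x):=\cut_\alpha\big(T\act[x\cup\beta]\big)\ \in\ \cS(F')\ .
\end{equation}

\begin{prop}\label{prop:Phi}
$\Phi_M(x)$ is independent of the choices. It respects those relations in $x$ for which some component of $F$ has a piece of a projective edge outside the disc.
\end{prop}

\begin{proof}
The 2-handles are thin neighbourhoods of arcs in $M$. In a generic isotopy these arcs miss all vertices, coupons and marked points, and they cross edges of $x$ and $T$ finitely many times. So besides isotopies, which are covered by Section \ref{sec:skein}, we must check the following moves.

\smallskip
\noindent\textbf{Case 1.} An edge of $x$ or a circle of $\beta$ slides over a circle of $\beta$. This is Proposition \ref{prop:red}.

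\smallskip
\noindent\textbf{Case 2.} A circle $\alpha_1$ slides over $\alpha_2$. Cut along $\alpha_2$ first. The two positions of $\alpha_1$ are isotopic in $S_{\alpha_2}$.

\smallskip
\noindent\textbf{Case 3.} A stabilisation adds, away from everything else, a handle with circles $\alpha_0,\beta_0$ which meet once. Convert $\beta_0$ last, along a lead which avoids $\alpha_0$. By Lemma \ref{lem:stack} we may cut along $\alpha_0$ before stacking. The circle $\beta_0$ becomes an arc through a chromatic map, with ends $\Omega_G$. It is removed by \eqref{eq:chrom} with $X=\1$.

\smallskip
\noindent\textbf{Case 4.} An edge of $T$ slides over the handle attached along $\alpha_1$. Represent $[x\cup\beta]$ by a graph with a projective edge across $\alpha_1$. The edge of $T$ acquires a detour parallel to $\alpha_1$, which lies above everything it crosses. After cutting, the detour surrounds one of the new vertices and passes over all its legs. By naturality of the half-braiding it can be retracted.

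\smallskip
\noindent\textbf{Case 5.} An edge of $T$ slides over the handle attached along $\beta_1$. Just before and after the slide, the moving arc lies below the rest of $T$, and its projection is an embedded arc $u$, respectively $u'$, which avoids $x\cup\beta$. Regard the ends of this arc as two more marked points, and let $T'$ be the rest of $T$. By Lemma \ref{lem:stack}, the classes to be compared are $T'\act[x\cup u\cup\beta]$ and $T'\act[x\cup u'\cup\beta]$. They agree by Proposition \ref{prop:red}\,(2).

\smallskip
The second claim follows from Proposition \ref{prop:red}\,(1), since $S$ is connected.
\end{proof}

Let $M^\circ$ be $M$ with a small ball removed away from $T$, where the new sphere is added to $F'$. Then
\begin{equation}\label{eq:ball}
\Phi_M=(\id\ot\sF')\circ\Phi_{M^\circ}\ .
\end{equation}
Indeed, we get a diagram of $M^\circ$ by adding the boundary of a small disc to $\alpha$. If the graph in this disc evaluates to $f:\1\to Q$ with $Q$ projective, then cutting and applying $\sF'$ replaces it by $\sum_i\mtr_Q(fb_i)\,a_i=f$.

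If $F'=\emptyset$ we take \eqref{eq:ball} as the definition of $\Phi_M$. For disconnected $M$, with a projective edge of $x$ in each component of $M$, we take the tensor product.

\begin{lemma}\label{lem:glue}
Let $M_1$ be connected with $\bd M_1=-F_1\cup F_1'$. Let $\bd M_2=-F_2\cup F_2'$ with $F_2=F_1'\cup F_0$, and suppose that each component of $M_2$ meets $F_1'$. Let $x$ be a graph on $F_1$ with a projective edge, and let $y$ be any graph on $F_0$. Then
\[
\Phi_{M_2\cup M_1}(x\cup y)=\Phi_{M_2}\big(\Phi_{M_1}(x)\cup y\big)\ .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ball} we may assume that each component of $M_2$ meets $F_2'$. Choose diagrams $(S_k,\alpha^k,\beta^k)$ of $M_k$, with bulk graphs $T_k$. In $F_1'$ lie the capping discs of $\alpha^1$ and some of the capping discs of $\beta^2$. Make them small and disjoint. We can arrange that the former avoid $\alpha^2$ and the diagram of $T_2$, and that the latter avoid $\beta^1$, $x$, $y$ and the diagram of $T_1$. The 1-handles of $M_2$ can then be attached before the 2-handles of $M_1$. This gives a diagram $(S,\alpha^1\cup\alpha^2,\beta^1\cup\beta^2)$ of $M_2\cup M_1$, with $S_{\alpha^1}=S_2$ and $S_{\beta^2}=S_1\cup F_0$, in which $T_2$ is stacked on $T_1$.

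Work in the connected surface obtained from $S_1$ by removing the capping discs of $\beta^2$. Convert $\beta^1$ in $x\cup\beta^1$, stack $T_1$, and push projective edges across all circles of $\alpha^1$. The resulting graph $z$ satisfies $[\cut_{\alpha^1}(z)]=\Phi_{M_1}(x)$. By Lemmas \ref{lem:stack} and \ref{lem:cut},
\[
\Phi_{M_2\cup M_1}(x\cup y)
=\cut_{\alpha^2}\cut_{\alpha^1}\big(T_2\act[z\cup y\cup\beta^2]\big)
=\cut_{\alpha^2}\big(T_2\act[\cut_{\alpha^1}(z)\cup y\cup\beta^2]\big)\ .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:W}}\label{sec:W-pf}

Let $(M,\Gamma,T):\Sigma\to\Sigma'$ be strongly admissible. Put $F=\Sigma\cup\bd^{\mathrm{fr}}M$ and $F'=\Sigma'$, and define
\[
\cW(M,\Gamma,T)[x]:=\Phi_M(x\cup\Gamma)\ .
\]
This is well-defined by Proposition \ref{prop:Phi}. It is compatible with disjoint unions and symmetries. Cylinders and collars have diagrams with $\alpha=\beta=\emptyset$, so identities are preserved and (1) holds. To evaluate a composite $M'\circ M$, remove the components of $M$ one at a time using Lemma \ref{lem:glue}. This gives $\cW(M'\circ M)=\cW(M')\cW(M)$.

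To reach all admissible bordisms we need one more relation.

\begin{lemma}\label{lem:hole}
Let $(M,\Gamma,T)$ be strongly admissible, and suppose that $T$ has a coupon $\bar f:\1\to Y$ with $f\in\cC(\1,Y)$. Remove a small ball around the coupon, add the new sphere to the free boundary, and place on it a vertex $f$ joined to the end of the edge $Y$. This does not change the value of $\cW$.
\end{lemma}

\begin{proof}
Choose a diagram of $M$ in which the coupon lies over a small disc $D$ that meets nothing else except the edge $Y$. Adding $\bd D$ to $\beta$ gives a diagram of the new bordism. In it, $f$ lies inside the red circle $\bd D$, and $Y$ crosses over that circle once. Convert $\bd D$ last, along a short lead outside $D$. Near $D$ we then see the morphism
\[
(\id_Q\ot r_Y\,j_{Y,G^*})(\id_{Q\ot G}\ot f\ot\id_{G^*})(c\ot\id_{G^*})(\id_Q\ot\coev_G)\ .
\]
By naturality of $j$ and by \eqref{eq:coint}, it is equal to $\id_Q\ot\bar f$.
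\end{proof}

Suppose that $T$ has a projective edge $X$. Regard a short arc of it as a coupon $\coev_X:\1\to X\ot X^*$, write $\coev_X=\bar f$ using Lemma \ref{lem:alg}\,(1), and remove a ball as in Lemma \ref{lem:hole}. We call this a \emph{puncture}. It makes its component strongly admissible. If the component was strongly admissible already, its value does not change.

Define $\cW$ on an admissible bordism by puncturing until it is strongly admissible. Two disjoint choices of punctures give the same value as their union, so the choice does not matter. Functoriality follows by puncturing both bordisms. Property (4) follows from Lemma \ref{lem:stack}, with the punctures placed outside the ball.

For (2), let $M$ be connected. By \cite[Def.\,4.7]{RW26}, $\tau_\cC(M,\Gamma)$ is the handlebody invariant of $[\Gamma\cup\beta]$ on a neighbourhood $H$ of the 1-skeleton of a cell decomposition. The circles $\beta$ are the belts of the 2-cells outside a spanning tree of the dual graph, in which $\bd M$ counts as one vertex. Attaching 2-handles to $H$ along $\beta$ gives $M$ with a neighbourhood of a forest removed. Each tree of this forest meets $\bd M$ in one point, away from $\Gamma$, so the result is diffeomorphic to $(M,\Gamma)$. Thus $(\bd H,\alpha,\beta)$ is a diagram of $M^\circ$, where $\alpha$ is a system of meridians which cuts $H$ into a ball. The handlebody invariant is $\sF'\circ\cut_\alpha$ by \cite[Thm.\,3.8]{RW26}, and (2) follows.

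For (3), recall that $\Bnc$ is generated by mapping cylinders and handles of index 1, 2 and 3. In \cite[Sec.\,3]{CGPV23}, $\sS$ is defined on these by transport of graphs, insertion of a red belt circle, cutting, and $\sF'$, respectively. These are the values given by \eqref{eq:Phi} and \eqref{eq:ball}.\qed

\section{Comparison to the TFT of the Drinfeld centre}\label{sec:RT}

\subsection{The TFT \texorpdfstring{$\RT_\cZ$}{RT}}

Let $\cL=\int^{X\in\cZ}X^*\ot X$, with structure maps $i_X$ and a non-zero integral $\Lambda:\1\to\cL$. Let $\mtr^\cZ$ be the modified trace of $\cZ$, normalised as in \cite{DGGPR22}.

Let $K\subset\bS^3$ be a framed link with $n$ components, and let $T$ be a disjoint ribbon graph with a projective edge $X$. Opening $X$ and the components of $K$ gives a morphism $\cL^{\ot n}\ot X\to X$. Composing it with $\Lambda^{\ot n}\ot\id_X$ and applying $\mtr^\cZ_X$ gives a scalar $F'(K\cup T)$. Let $\Delta_\pm\neq0$ be the values obtained from $\Lambda$ on the $\pm1$-framed unknots. Choose $\cD$ with $\cD^2=\Delta_+\Delta_-$ and put $\delta=\cD/\Delta_-$. If $M$ is obtained by surgery on $K$, and $\mathrm{sign}(K)$ is the signature of the linking matrix, then
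\begin{equation}\label{eq:L}
\mathrm L'(M,T)=\cD^{-1-n}\,\delta^{-\mathrm{sign}(K)}\,F'(K\cup T)\ .
\end{equation}
We use the following results from \cite[Thm.\,1.1 and Sec.\,4]{DGGPR22}. There, surfaces also carry Lagrangian subspaces, bordisms carry integer weights which contribute powers of $\delta$, and ribbon graphs may have red parts.
\begin{enumerate}[label=(R\arabic*)]
\item The universal construction applied to $\mathrm L'$ gives a symmetric monoidal functor $\RT_\cZ$. It respects skein relations.
\item In a connected bordism with a projective edge, a graph with red parts can be replaced by an ordinary ribbon graph, without changing $\mathrm L'$ of any closed manifold containing the bordism.
\item The state space of a genus $g$ surface with one positive point labelled $Y$ has the same dimension as $\cZ(\cL^{\ot g}\ot Y,\1)$.
\end{enumerate}

\begin{thm}\label{thm:RT}
We have $\Delta_+=\Delta_-$. Choose $\cD=\Delta_\pm$, so that $\delta=1$ and $\RT_\cZ$ does not depend on Lagrangians or weights. Then there is a unique monoidal natural isomorphism $\Theta:\cW\to\RT_\cZ$ of functors on $\Bcl$.
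\end{thm}

The proof is given in Section \ref{sec:RT-pf}. Together with Theorem \ref{thm:W}\,(3) we get:

\begin{cor}\label{cor:RT}
The TFTs $\sS$ and $\RT_\cZ$ are isomorphic on $\Bnc$. In particular, up to isomorphism $\sS$ depends only on the ribbon category $\cZ(\cC)$.
\end{cor}

\begin{remark}
For $M$ closed and connected, apply the corollary to the complement of a ball, viewed as a bordism $\bS^2\to\emptyset$. By \cite[Thm.\,3.5]{CGPV23} it follows that $\mathcal K_\cC(M)$ is the Lyubashenko invariant of $\cZ$, normalised to be $1$ on $\bS^3$. This recovers the comparison of closed invariants in \cite{Rei25,BCG26}, which we do not use in the proof.
\end{remark}

\subsection{State spaces}

We write $\Sigma[Y_1,\dots,Y_n]$ for a connected surface $\Sigma$ with additional positive interior points labelled $Y_k$. In both TFTs, a cylinder with an identity coupon identifies its state space with that of $\Sigma[Y_1\ot\cdots\ot Y_n]$. Negative points are treated by taking duals.

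Let $\epsilon:R\to\1$ be the projective cover of the unit of $\cZ$. If $Q$ is projective, in $\cC$ or in $\cZ$, then $\epsilon\ot\id_Q$ has a section $Q\to R\ot Q$ in the same category. A \emph{tether} consists of such a section, inserted in a projective edge, with its $R$-edge led along some path. On a surface the path passes over all edges it meets. A tether which ends in $\epsilon$ can be retracted, so it does not change the class of a graph. This device comes from the red-to-blue operation of \cite{DGGPR22}.

Let $e:\Sigma[R]\to\Sigma$ be the cylinder in which the extra line ends in $\epsilon$. Let $e_1,e_2:\Sigma[R,R]\to\Sigma[R]$ be the cylinders in which the first, respectively the second, extra line does. Note that $ee_1=ee_2$.

\begin{lemma}\label{lem:coeq}
For every connected marked surface $\Sigma$, the following sequence is exact:
\[
\cS(\Sigma[R,R])\xrightarrow{\ \cW(e_1)-\cW(e_2)\ }\cS(\Sigma[R])\xrightarrow{\ \cW(e)\ }\cS(\Sigma)\longrightarrow0\ .
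\]
\end{lemma}

\begin{proof}
We construct an inverse to the map from the cokernel to $\cS(\Sigma)$. Given an admissible graph $x$ on $\Sigma$, add a tether which ends at the extra point, and let $\nu(x)$ be the class of the result in the cokernel. Two choices of tether can be added simultaneously, one passing over the other. This gives a graph on $\Sigma[R,R]$ whose images under $\cW(e_1)$ and $\cW(e_2)$ are the two choices. So $\nu(x)$ is well-defined. It respects admissible relations, because the tether can avoid their discs.

Retracting the tether gives $\cW(e)\nu=\id$. Conversely, let $z$ be a graph on $\Sigma[R]$, and add a tether which ends at a second extra point. The two images of this graph are $z$ and a representative of $\nu(\cW(e)z)$. Hence $\nu\,\cW(e)=\id$ on the cokernel.
\end{proof}

Let $\bG$ be a projective generator of $\cZ$, and let $\Sigma_g$ be the boundary of a standard handlebody of genus $g$. For $\phi\in\cZ(\1,(\bG^*\ot\bG)^{\ot g}\ot Y)$, let $H_\phi:\emptyset\to\Sigma_g[Y]$ be this handlebody with a coupon $\phi$, one $\bG$-edge through each handle, and a $Y$-edge running to the boundary.

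\begin{lemma}\label{lem:span}
For $Y\in\cZ$ projective there is a surjection, natural in $Y$,
\[
h_Y:\cZ(\1,\cL^{\ot g}\ot Y)\to\cS(\Sigma_g[Y])\ ,\qquad(i_\bG^{\ot g}\ot\id_Y)\,\phi\mapsto\cW(H_\phi)\ .
\]
For $g=0$ it is an isomorphism.
\end{lemma}

\begin{proof}
The functor $\cZ(\1,-\ot Y)$ is exact, and $\cL$ is the quotient of $\bG^*\ot\bG$ by the dinaturality relations for $\End(\bG)$. These relations hold for $\cW(H_\phi)$, since an endomorphism can be moved through a handle. So $h_Y$ is well-defined. It is natural by Theorem \ref{thm:W}\,(4).

Let $g=0$. Evaluating a graph outside a small disc around the marked point shows that it is equivalent to a single vertex $f\in\cC(\1,Y)$. We have $[f]=\cW(H_{\bar f})$. To see this, puncture the edge of $H_{\bar f}$, apply Lemma \ref{lem:hole} to the coupon $\bar f$, and undo the puncture. What remains is the collar with graph $f$. So $h_Y$ is onto. A ball with a coupon $\psi\in\cZ(Y,\1)$ defines the linear form $[f]\mapsto\mtr_Y(f\psi)$, which is non-zero if $\psi\neq0$. Hence $\dim\cS(\bS^2[Y])\ge\dim\cZ(Y,\1)=\dim\cZ(\1,Y)$, and $h_Y$ is bijective.

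Now let $\gamma$ be a meridian of a handle. Any admissible graph is equivalent to a graph $x$ which crosses $\gamma$ in a single projective edge $Q$. Cut along $\gamma$, and put a marked point labelled $J(Q)$ in each capping disc, with opposite signs. Join the two ends of the edge to these points through the vertices $\eta_Q$ and $\rho$ of Lemma \ref{lem:alg}\,(2). Call the resulting graph $z$.

Let $N$ be the bordism which reattaches the 1-handle, with a $J(Q)$-line along its core. It has a diagram with $\beta=\{\gamma\}$ and $\alpha=\emptyset$. So in $\cW(N)[z]$ the edge $J(Q)$ runs from $\eta_Q$ to $\rho$ and passes once over the circle $\gamma$, which is coloured by $G$ and carries a chromatic map. By Lemma \ref{lem:alg}\,(2), this crossing restores the edge $Q$ and breaks the circle into an arc with ends $\Omega_G$. The arc is removed by \eqref{eq:chrom} with $X=\1$. Therefore $\cW(N)[z]=[x]$.

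Apply this to all $g$ handles, and then use the case of the sphere. It follows that $\cS(\Sigma_g[Y])$ is spanned by handlebodies with one coupon and one projective line through each handle. Every projective object is a retract of a sum of copies of $\bG$, so $h_Y$ is onto.
\end{proof}

\subsection{The surgery formula}

\begin{prop}\label{prop:surgery}
We have $\Delta_+=\Delta_-$. If $\cD=\Delta_\pm$, then $\cW(M,T)=\mathrm L'(M,T)$ for all morphisms $\emptyset\to\emptyset$ of $\Bcl$.
\end{prop}

\begin{proof}
Let $\cD$ be either square root for now. For $X\in\cZ$ projective, evaluate $\cW$ on the closure in $\bS^3$ of an endomorphism of $X$. By Theorem \ref{thm:W}\,(4) this defines a modified trace. Such traces are unique up to a scalar, so there is $a\in\kk$ with
\begin{equation}\label{eq:S3}
\cW(\bS^3,T)=a\,\cD^{-1}F'(T)
\end{equation}
for all $T$ with a projective edge.

Let $N$ be the standard solid torus, and let $N'$ be the solid torus with the same boundary which replaces $N$ in a surgery. Let an $R$-line enter $N'$ and end at once in $\epsilon$. By Lemma \ref{lem:span} there is $d:R\to\bG^*\ot\bG$ such that this bordism has the same value as $N$, with its core coloured by $\bG$ and joined to the $R$-line by a coupon $d$. Put $\kappa=i_\bG\,d:R\to\cL$.

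Let $M$ be given by surgery on $K$, and let $T\subset\bS^3\setminus K$ have a projective edge. Lead a tether from $T$ into each surgery torus and replace $N'$ by $N$. By functoriality,
\begin{equation}\label{eq:Kd}
\cW(M,T)=\cW(\bS^3,K_d\cup T)\ ,
\end{equation}
where $K_d$ is $K$ coloured by $\bG$ and joined to the tethers by coupons $d$.

We determine $\kappa$ by evaluating $\bS^2\times\bS^1$. Let $X\in\cZ$ be projective and $u\in\cZ(X,R\ot X)$. Put $u_0=(\epsilon\ot\id_X)u$, and let $T_u$ be a circle $\{*\}\times\bS^1$ with the coupon $u_0$. The object $\bS^2[X]$ is dualisable. Both TFTs assign to it the space $\cZ(\1,X)$, spanned by balls with one coupon. For $\cW$ this is Lemma \ref{lem:span}. For $\RT_\cZ$ it follows from (R3) and the non-degeneracy of $\mtr^\cZ$. No weights arise when gluing along spheres. Hence both $\cW$ and $\mathrm L'$ assign to $(\bS^2\times\bS^1,T_u)$ the trace of $u_0$ acting on $\cZ(\1,X)$.

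On the other hand, $\bS^2\times\bS^1$ is surgery on a $0$-framed unknot which encircles $X$. Let $m_X:\cL\ot X\to X$ be the morphism defined by an encircling strand. Then \eqref{eq:S3}, \eqref{eq:Kd} and \eqref{eq:L} give
\[
a\,\cD^{-1}\,\mtr^\cZ_X\big(m_X(\kappa\ot\id_X)u\big)=\cD^{-2}\,\mtr^\cZ_X\big(m_X(\Lambda\epsilon\ot\id_X)u\big)\ .
\]
As $u$ is arbitrary and $\mtr^\cZ$ is non-degenerate, $m_X\big((a\cD\kappa-\Lambda\epsilon)\ot\id_X\big)=0$. Up to duality, $m_X$ is the Hopf pairing of $\cL$ composed with $\id\ot i_X$. This pairing is non-degenerate because $\cZ$ is modular, and $i_\bG$ is an epimorphism. Thus $a\cD\kappa=\Lambda\epsilon$. In particular $a\ne0$.

Insert this into \eqref{eq:Kd} and retract the tethers. For a link with $n$ components we obtain
\[
\cW(M,T)=a\,\cD^{-1}(a\cD)^{-n}F'(K\cup T)\ .
\]
Take for $K$ a $\pm1$-framed unknot, separated from a graph $T$ with $F'(T)\neq0$. Then $M=\bS^3$, and comparison with \eqref{eq:S3} gives $\Delta_\pm=a\cD$. So $\Delta_+=\Delta_-$. For the choice $\cD=\Delta_\pm$ we have $a=\delta=1$, and the last formula becomes \eqref{eq:L}. Both invariants are multiplicative under disjoint union.
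\end{proof}

\subsection{Proof of Theorem \ref{thm:RT}}\label{sec:RT-pf}

Let $\Sigma$ be a closed marked surface, and let $\mathcal B(\Sigma)$ be the vector space with basis the morphisms $\emptyset\to\Sigma$ of $\Bcl$. It surjects onto $\cS(\Sigma)$ by Lemmas \ref{lem:coeq} and \ref{lem:span}, and onto $\RT_\cZ(\Sigma)$ by (R1) and (R2). We claim that there is a linear map $\Theta_\Sigma$ with
\begin{equation}\label{eq:Theta}
\Theta_\Sigma\big(\cW(b)\big)=\RT_\cZ(b)\qquad\text{for all }b\in\mathcal B(\Sigma)\ .
\end{equation}
Such maps are automatically surjective, natural and monoidal. Any monoidal natural transformation satisfies \eqref{eq:Theta}, which gives uniqueness.

Suppose first that each component of $\Sigma$ has a projective marked point, and let $\cW(b)=0$. By Proposition \ref{prop:surgery}, $\mathrm L'(N\circ b)=0$ for all $N:\Sigma\to\emptyset$ in $\Bcl$. Each component of an admissible bordism $\Sigma\to\emptyset$ contains a projective edge, so by (R2) the same holds if $N$ has red parts. Hence $\RT_\cZ(b)=0$, and $\Theta_\Sigma$ exists.

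For general $\Sigma$, let $\widehat\Sigma$ have an extra point labelled $R$ in each component, and let $\widehat e:\widehat\Sigma\to\Sigma$ be the union of the cylinders $e$. By Lemma \ref{lem:coeq}, $\cW(\widehat e\,)$ is onto, and its kernel is spanned by the images of $\cW(e_1)-\cW(e_2)$, applied to one component at a time. The map $\RT_\cZ(\widehat e\,)\Theta_{\widehat\Sigma}$ vanishes on these images, by naturality in the first case and because $ee_1=ee_2$. So it descends to a map $\Theta_\Sigma$. Given a bordism $b:\emptyset\to\Sigma$, lead a tether to each component of $\Sigma$. This gives $\widehat b:\emptyset\to\widehat\Sigma$ such that $\widehat e\circ\widehat b$ and $b$ have the same value in both TFTs. Now \eqref{eq:Theta} follows.

It remains to show that $\Theta_\Sigma$ is injective. We may assume $\Sigma=\Sigma_g[Y]$ with $Y\in\cZ$ arbitrary. The sequence
\[
R\ot R\xrightarrow{\ \epsilon\ot\id-\id\ot\epsilon\ }R\xrightarrow{\ \epsilon\ }\1\longrightarrow0
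\]
is exact, since the first map sends $R\ot\ker\epsilon$ onto $\ker\epsilon$. The functor $X\mapsto\cZ(\cL^{\ot g}\ot Y\ot X,\1)^*$ is right exact. On projective objects, $\mtr^\cZ$ identifies it with $X\mapsto\cZ(\1,\cL^{\ot g}\ot Y\ot X)$. We get an exact sequence
\[
\cZ(\1,\cL^{\ot g}\ot Y\ot R\ot R)\to\cZ(\1,\cL^{\ot g}\ot Y\ot R)\to\cZ(\cL^{\ot g}\ot Y,\1)^*\to0\ .
\]
The surjection $\cW(e)\,h_{Y\ot R}$ from the middle term onto $\cS(\Sigma_g[Y])$ vanishes on the image of the first map, by naturality of $h$. Hence
\[
\dim\cS(\Sigma_g[Y])\le\dim\cZ(\cL^{\ot g}\ot Y,\1)=\dim\RT_\cZ(\Sigma_g[Y])
\]
by (R3), and the surjection $\Theta_\Sigma$ is an isomorphism.\qed

\section{Comparison to the universal construction}\label{sec:E}

\subsection{The quotient map}

Let $\Sigma$ be a marked surface without interior points. By definition, $\cV(\Sigma)$ is spanned by the morphisms $\emptyset\to\Sigma$ of $\Boc$, modulo those combinations on which $\tau_\cC(N\circ-)$ vanishes for all $N:\Sigma\to\emptyset$ in $\Boc$. The surjection $E(\Sigma):\cS(\Sigma)\to\cV(\Sigma)$ sends a graph to its collar \cite[Prop.\,5.9]{RW26}.

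By Theorem \ref{thm:W}\,(1) and (2), pairing $E(x)$ with $N$ gives $\cW(N)x$. Thus for any bordism $M$, both $\cV(M)E(x)$ and $E(\cW(M)x)$ pair with $N$ to $\cW(N\circ M)x$. It follows that $E:\cW\to\cV$ is a monoidal natural transformation on $\Boc$, and that
\begin{equation}\label{eq:ker}
\ker E(\Sigma)=\bigcap_{N:\Sigma\to\emptyset}\ker\cW(N)\ ,
\end{equation}
where $N$ ranges over bordisms without bulk graph.

\begin{thm}\label{thm:E}
\begin{enumerate}
\item $E(\Sigma)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item every component of $\Sigma$ has a projective marked point;
\item $\cC$ is semisimple and every component of $\Sigma$ has non-empty boundary;
\item $\cC$ is semisimple and $\mathrm{Dim}(\cC)\ne0$.
\end{enumerate}
\item If $\cC$ is not semisimple, then $E$ fails to be injective on an annulus with two marked points or on the one-holed torus.
\item If $\cC$ is not semisimple and admits a braiding, then $[I]$ is a non-zero element of $\ker E(\Sigma)$ for every closed connected surface $\Sigma$ of positive genus.
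\end{enumerate}
\end{thm}

In characteristic zero a fusion category has non-zero dimension \cite[Thm.\,7.21.12]{EGNO}, so there $E$ is an isomorphism exactly when $\cC$ is semisimple. In the situation of (3), Corollary \ref{cor:RT} gives $\dim\cV(\Sigma)<\dim\sS(\Sigma)=\dim\RT_\cZ(\Sigma)$. So no map at all identifies the closed sector of $\cV$ with $\sS$ or with $\RT_\cZ$.

\subsection{Proof of Theorem \ref{thm:E}}

The elements of the kernel come from the following lemma. It is an analogue of the vanishing of Hennings and Lyubashenko invariants on closed manifolds with positive first Betti number \cite{Oht95,Ker98}.

\begin{lemma}\label{lem:vanish}
Let $\cC$ be non-semisimple. Let $M$ be a connected 3-manifold, $\Gamma$ any graph on $\bd M$, and place $I$ in a disc of $\bd M$ disjoint from $\Gamma$. If $b_1(M)>0$, then $\tau_\cC(M,\Gamma\sqcup I)=0$. This applies in particular if some component of $\bd M$ is not a sphere.
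\end{lemma}

\begin{proof}
Since $H_2(M,\bd M)\cong H^1(M)\ne0$, there is a connected, oriented, properly embedded surface $\Xi\subset M$ with connected complement. Make $\bd\Xi$ transverse to $\Gamma$ and disjoint from the disc containing $I$. Choose an arc in the complement from $\Xi$ to the vertex $\iota$. Replace a small disc of $\Xi$ by a tube along this arc. The complement is still connected, and $\bd\Xi$ now crosses $I$ exactly once.

Let $\Xi_0$ be $\Xi$ marked by its intersections with $\Gamma$, and let $\Xi_P$ have the additional point labelled $P$. Let $C_\pi:\Xi_P\to\Xi_0$ and $C_\iota:\Xi_0\to\Xi_P$ be the cylinders with a vertex $\pi$, respectively $\iota$, on the free boundary. Cutting $(M,\Gamma)$ along $\Xi$ gives a bordism $M':\Xi_0\to\Xi_0$. It is admissible, as it is connected and has non-empty source.

The object $\Xi_P$ is dualisable because it has a projective point. With the appropriate orientation of $\Xi$, the bordism $(M,\Gamma\sqcup I)$ is the trace of $C_\iota\circ M'\circ C_\pi$. Therefore
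\[
\tau_\cC(M,\Gamma\sqcup I)=\mathrm{tr}\,\cW(C_\iota\circ M'\circ C_\pi)=\mathrm{tr}\,\big(\cW(M')\,\cW(C_\pi\circ C_\iota)\big)\ .
\]
This vanishes, since $\cW(C_\pi\circ C_\iota)$ is multiplication by $\pi\iota=0$. The last claim follows from $b_1(M)\ge\frac12b_1(\bd M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
(1) Consider the cylinder over $\Sigma$ as a bordism $\ev:\Sigma\sqcup-\Sigma\to\emptyset$ and as a bordism $\coev:\emptyset\to-\Sigma\sqcup\Sigma$. In case (a), $\coev$ is admissible. In case (b) we make it admissible by placing $I$ on the free boundary of each component. In case (c) we remove a ball from each component and place $I$ on the new sphere. By Lemma \ref{lem:hole} with $Y=\1$, the zig-zag composite of $\ev$ and $\coev$ acts on $\cS(\Sigma)$ by a product of factors $\pi\iota$ and $r_\1\lambda$. This scalar is non-zero in each case.

Let $x\in\ker E(\Sigma)$. Then $\cW(\ev)(x\ot w)=0$ for all $w\in\cS(-\Sigma)$ by \eqref{eq:ker}, because $w$ is a combination of collars. So the zig-zag composite annihilates $x$, and $x=0$.

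\smallskip

(3) By Lemma \ref{lem:vanish} and \eqref{eq:ker}, $[I]\in\ker E(\Sigma)$. The braiding embeds $\cC$ into $\cZ$ as a braided pivotal category, so $\cC$ is ribbon. Embed $\Sigma$ in $\bS^3$. An admissible graph on $\Sigma$ becomes a ribbon graph with a projective edge, which we evaluate by cutting that edge and applying $\mtr$ \cite{GPV13}. This respects admissible relations and takes the value $1$ on $I$. Hence $[I]\neq0$.

\smallskip

(2) The object $\ker\pi$ is non-zero and has simple socle, so it is indecomposable. There are two cases.

\smallskip
\noindent\textbf{Case 1.} $\ker\pi\not\cong\1$. Let $Y=\ker\epsilon\in\cZ$. As $R$ is projective in $\cC$, we have $Y\cong\ker\pi\oplus Q$ in $\cC$ with $Q$ projective. So $\1$ is not a direct summand of $Y$ in $\cC$, and every composite $\1\to Y\to\1$ in $\cC$ vanishes. Moreover, $\dim Y=\dim R-1=-1$.

Let $\Sigma$ be an annulus with one point labelled $Y$ on each boundary circle. Let $x$ consist of a radial $Y$-edge joining these points, together with a small copy of $I$ on the core circle.

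To see that $[x]\neq0$, view $D^2\times[0,1]$ as a bordism $\Sigma\to\emptyset$ in $\Bbig$. Continue the $Y$-edge to the centres of the two free discs, and join the centres by an untwisted bulk line labelled $Y$. By \eqref{eq:Phi}, the value on $x$ is $\sF'$ of the disjoint union of $I$ and a $Y$-coloured circle. This is $\dim Y=-1$.

Now let $N:\Sigma\to\emptyset$ have no bulk graph. Glue it to the collar of $x$, and consider the boundary component containing the annulus. If it is not a sphere, then $\cW(N)[x]=0$ by Lemma \ref{lem:vanish}. If it is a sphere, the complement of a small disc around $I$ is a disc. The core circle divides this disc into two halves, and only the edge $Y$ passes between them. So the graph in this disc evaluates to a composite $\1\to Y\to\1$, and again $\cW(N)[x]=0$. Thus $[x]\in\ker E(\Sigma)$.

\smallskip
\noindent\textbf{Case 2.} $\ker\pi\cong\1$. Then $\1$ has no extensions with other simple objects. So the objects all of whose composition factors are $\1$ form a block $\cC_0$ of $\cC$. This block is a tensor subcategory of Frobenius-Perron dimension $2$. By \cite[Prop.\,6.1.14]{EGNO} it is the category of modules over a two-dimensional quasi-Hopf algebra. If $\xi$ spans the kernel of the counit, the counit axiom forces $\Delta(\xi)\in\xi\ot1+1\ot\xi+\kk\,\xi\ot\xi$. So the coproduct is cocommutative, and the flip is a natural isomorphism $X\ot X'\to X'\ot X$ on $\cC_0$. Extend it by zero on the other blocks. We obtain a natural transformation $\theta_{X,X'}:X\ot X'\to X'\ot X$ on $\cC$ with $\theta_{\1,\1}=\id$.

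Let $\Sigma$ be the one-holed torus, viewed as a disc with two bands. Immerse it in $\bS^2$ so that the bands overlap in one square. Given an admissible graph, isotope it to consist of parallel edges in each band near this square, insert $\theta$ there, and apply $\sF'$. By naturality of $\theta$ in each variable this is invariant under isotopy, and it respects admissible relations in small discs. It takes the value $1$ on $I$, so $[I]\ne0$. By Lemma \ref{lem:vanish}, $[I]\in\ker E(\Sigma)$.
\end{proof}

\end{document}
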